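\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ee}{\varepsilon}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\diver}{\nabla \cdot}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Newtonian vortex equation with sublinear mobility:\\ self-similar asymptotics without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

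\begin{abstract}
We study $u_t=\diver(u^\alpha\nabla\N(u))$ in $\Rd$, where $\N$ is the Newtonian potential and $0<\alpha<1$. Carrillo, G\'omez-Castro and V\'azquez found an explicit self-similar solution and showed that it attracts the solutions with bounded, compactly supported, radially non-increasing data. We prove that, in every dimension and for every $\alpha\in(0,1)$, it attracts in $L^1$ all nonnegative entropy solutions of the same mass. No assumption of symmetry, monotonicity, support or moments is made. We construct entropy solutions for all nonnegative integrable data, and we show that the self-similar solution is the only one issued from a Dirac mass.

We also characterise the solutions that converge uniformly in relative error, and we obtain an algebraic rate for them. An example shows that a hyperplane of vacuum may persist for all times. The main new tool is a rearrangement inequality for the virial $\int u^\alpha\,x\cdot\nabla\N(u)$.
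\end{abstract}

\section{Introduction}

This paper deals with nonnegative solutions of finite mass of
\begin{equation}\tag{P}\label{P}
 u_t=\diver(u^\alpha\nabla\N(u))\qquad\text{in }(0,\infty)\times\Rd,
\end{equation}
where $\N=(-\Delta)^{-1}$ and $d\ge1$. For $\alpha=1$ this is a mean field model for vortices in superconductors. Its large-time behaviour is described by an expanding ball of constant density, see Lin and Zhang \cite{LZ}, Bertozzi, Laurent and L\'eger \cite{BLL}, and Serfaty and V\'azquez \cite{SV}.

The range $0<\alpha<1$ was introduced by Carrillo, G\'omez-Castro and V\'azquez \cite{CGV}. They found that the ball is replaced by the everywhere positive solution of mass $M$
\begin{equation}\label{UM}
 U_M(t,x)=\frac1T\left(1+\Big(\frac{\omega_d|x|^d}{MT}\Big)^{\frac{\alpha}{1-\alpha}}\right)^{-\frac1\alpha},\qquad T=T(t)=(\alpha t)^{\frac1\alpha},
\end{equation}
where $\omega_d$ is the volume of the unit ball. For radial solutions the mass function solves a Hamilton--Jacobi equation, which they proved to be well posed. Their asymptotic theorem states that $u/U_M\to1$ uniformly when $u_0$ is bounded, compactly supported and radially non-increasing. For other compactly supported radial data they obtain convergence of the mass function. The non-radial theory is the first of their open problems. They raise it again in \cite{CGV2}, which treats $\alpha>1$.

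The closest later work that we know is by Chodron de Courcel and Elbar \cite{CE}, who study non-radial solutions on the torus. They construct entropy solutions for bounded data, assumed positive when $\alpha<1$. They also prove weak--strong uniqueness and exponential convergence to the mean value. In $\Rd$ the situation is different in two respects: integrable solutions cannot stay away from the value $0$, where the mobility is singular, and the expected limit is not a constant. Moreover, \eqref{P} develops shocks and has no comparison principle.

\paragraph{Results and plan of the paper.}
Except in Section~\ref{sec:ext}, we take any $d\ge1$ and any $0<\alpha<1$. Our main result, Theorem~\ref{thm:main}, is that \emph{every} entropy solution of mass $M$ satisfies
\begin{equation}\label{main}
 t^{\frac{p-1}{\alpha p}}\,\|u(t)-U_M(t)\|_{L^p(\Rd)}\longrightarrow0\quad\text{as }t\to\infty,\qquad1\le p<\infty .
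\end{equation}

Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:qual} we prove that mass is conserved, that no solution is more concentrated than $U_M$, and that tails of order $|x|^{-d/(1-\alpha)}$ are propagated. In Section~\ref{sec:exist} we construct an entropy solution for every $0\le u_0\in L^1(\Rd)$ (Theorem~\ref{thm:exist}).

The core of the paper is Sections~\ref{sec:rearr} and \ref{sec:lyap}, where we find Lyapunov functionals in self-similar variables. For $d\le2$ we use a weighted entropy, whose nonlocal term can be computed. For $d\ge3$ we use a moment. If $\alpha\le1/2$, its derivative is controlled by Talenti's gradient estimate. If $\alpha>1/2$ this would require an exponent larger than $2$, outside the range of that estimate, and we prove a new rearrangement inequality instead (Theorem~\ref{thm:rearr}).

In Section~\ref{sec:asymp} we deduce that $U_M$ is the only entropy solution with datum $M\delta_0$ (Theorem~\ref{thm:dirac}), and then \eqref{main}. We next turn to the norm used in \cite{CGV}. We show that $u/U_M\to1$ uniformly if and only if, at some time, $u$ is locally bounded away from zero and is $O(|x|^{-d/(1-\alpha)})$. In that case
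\[
 \Big\|\frac{u(t)}{U_M(t)}-1\Big\|_{L^\infty(\Rd)}=O(t^{-\kappa}),\qquad\kappa=\kappa(d,\alpha)>0,
\]
see Theorem~\ref{thm:rel} and Remark~\ref{rem:rel}. Positivity can fail forever for smooth compactly supported data, and then \eqref{main} is false for $p=\infty$ (Proposition~\ref{prop:crack}). Section~\ref{sec:ext} extends the $L^1$ convergence to $\alpha\ge1$.

We do not prove that entropy solutions with general data are unique. The asymptotic results hold for all of them.

\paragraph{Ideas taken from earlier work.}
Concentration estimates for this equation appear in \cite{CE}, through the decreasing rearrangement. The existence proof combines the doubling of variables of Kru\v zkov \cite{Kr}, the measure-valued solutions of DiPerna \cite{DiP} and the commutator argument of DiPerna and Lions \cite{DL}. The principle that such hyperbolic--elliptic systems do not create oscillations is due to Perthame and Dalibard \cite{PD}, and the doubled inequality for this equation is also the starting point of the compactness proof in \cite{CE}. Deducing asymptotics from the uniqueness of the fundamental solution is a classical scheme in nonlinear diffusion, and so is convergence in relative error, see \cite{V}.

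\section{Explicit solutions and entropy solutions}\label{sec:def}

We write
\[
 r=|x|,\qquad\rho=\omega_dr^d,\qquad q=\frac1{1-\alpha},\qquad\theta=\frac\alpha{1-\alpha}=q-1,
\]
and we use $r,\rho$ in the same way for the rescaled variable $y$ below. The field of a density $g$ is
\[
 E[g]=-\nabla\N(g)=K*g,\qquad K(x)=\frac{x}{d\omega_d|x|^d},
\]
and $E_r=E\cdot x/r$ is its radial component. Thus $\diver E[g]=g$, and \eqref{P} reads $u_t+\diver(u^\alpha E[u])=0$. The equation is invariant under $u\mapsto u(t,\lambda x)$. Hence we take $M=1$ in the proofs, and write $U=U_1$.

\subsection{The self-similar solution}

The change of variables
\begin{equation}\label{resc}
 w(\tau,y)=T\,u(t,T^{1/d}y),\qquad\tau=\log T,
\end{equation}
turns \eqref{P} into
\begin{equation}\label{eqw}
 w_\tau+\diver\Big(w^\alpha E[w]-\frac yd\,w\Big)=0 .
\end{equation}
The solution $U$ becomes the steady state $F=(1+\rho^\theta)^{-1/\alpha}$. It is comparable to $(1+r)^{-dq}$ and satisfies
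\begin{equation}\label{F}
 \int_{B_r}F=\rho F^{1-\alpha}=(1-F^\alpha)^{1/\theta},\qquad G:=E[F]=\frac yd\,F^{1-\alpha},\qquad\rho F_\rho=-q(1-F^\alpha)F .
\end{equation}

\subsection{Notion of solution}

Weak limits of solutions might oscillate. We describe them by an auxiliary variable $z\in(0,1)$, as in \cite{EGH}, and we write $\av{\cdot}=\int_0^1\cdot\,\diff z$.

\begin{definition}\label{def}
A \emph{process solution} of \eqref{P} is a function $0\le u\in L^\infty_{loc}\big((0,\infty);L^1\cap L^\infty(\Rd\times(0,1))\big)$ such that, with $E=E[\av u]$ and for all $k>0$,
\begin{gather}
 \partial_t\av u+\diver(\av{u^\alpha}E)=0,\label{weak}\\
 \partial_t\av{(u-k)_+}+\diver\big(\av{(u^\alpha-k^\alpha)_+}E\big)+k^\alpha\av{u\one_{u>k}}\le0\label{entropy}
\end{gather}
in the sense of distributions. An \emph{entropy solution} is a process solution that does not depend on $z$ and belongs to $C((0,\infty);L^1(\Rd))$.
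\end{definition}

For functions independent of $z$, \eqref{entropy} is Kru\v zkov's condition, the one used in \cite{CE}. We will usually omit the brackets: differential inequalities are averaged in $z$, and integrals and norms include the variable $z$. Statements about a process solution at time $t$ are meant for a.e.\ $t$, except that $\av u$ is identified with its weakly continuous representative.

\subsection{Estimates for the field}

Splitting $K$ at the radius $(\|h\|_1/\|h\|_\infty)^{1/d}$ and using Young's inequality, we get
\begin{equation}\label{Ep}
 \|E[h]\|_p\le C\|h\|_1^{\frac1p+\frac1d}\|h\|_\infty^{1-\frac1p-\frac1d}\qquad\text{if }p=\infty\text{ or }\tfrac1p+\tfrac1d<1 .
\end{equation}
We recall that for $h\in L^1\cap L^\infty$ the field is log-Lipschitz and $\nabla E[h]\in L^2$, with bounds that depend only on $\|h\|_1$ and $\|h\|_\infty$.

\begin{lemma}\label{lem:field}
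\begin{enumerate}[(i)]
\item There is $\nu\in(0,\alpha]$ such that, if $\|g\|_1,\|h\|_1\le M$, then
\begin{equation}\label{flux}
 \int_{B_R}|g|^\alpha|E[h]|\le CR^{1-d\nu}M^{1+\nu}\|h\|_\infty^{\alpha-\nu}.
\end{equation}
\item If $|h|\le C_0F$, then $|E[h]|\le C(C_0)\|h\|_1^{1/d}(1+r)^{1-d}$. Moreover $E[h]\cdot\nabla\rho\to\int h$ as $r\to\infty$, uniformly among such $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\nu=\alpha$ if $d=1$, and $\nu$ slightly smaller than $\min\{\alpha,1/d\}$ if $d\ge2$. The exponent given by $1/p=1-\alpha+\nu-1/d$ is admissible in \eqref{Ep}. H\"older's inequality bounds the integral by $\|g\|_1^\alpha\|E[h]\|_p|B_R|^{1/d-\nu}$.

(ii) For $r\le1$ use \eqref{Ep}. For $r\ge1$, the part of $h$ in $B_{r/2}$ creates a field of size at most $C\|h\|_1r^{1-d}$. By dominated convergence, its contribution to $E\cdot\nabla\rho$ tends to $\int h$. By \eqref{Ep}, the rest creates a field of size at most $C\|h\|_{L^1(B_{r/2}^c)}^{1/d}r^{-q(d-1)}$.
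\end{proof}

By \eqref{flux}, the error created by a cut-off function $\zeta(x/R)$ is $O(R^{-d\nu})$, locally uniformly in $t>0$. We can therefore integrate \eqref{weak}, \eqref{entropy} and the similar inequalities below over $\Rd$. In particular, \emph{every process solution conserves mass}.

\section{Qualitative properties}\label{sec:qual}

\subsection{Barriers}

Two solutions cannot be compared, but a solution can be compared with barriers that are transported by its own field $E$. We set
\[
 \mathcal R[b]=b_t+E\cdot\nabla b^\alpha+b^{1+\alpha}.
\]

\begin{lemma}\label{lem:barrier}
Let $u$ be a process solution and let $b(t,x)>0$ be locally Lipschitz. Then
\begin{align}
 \partial_t(u-b)_++\diver\big((u^\alpha-b^\alpha)_+E\big)&\le-\one_{u>b}\,\mathcal R[b]-b^\alpha(u-b)_+,\label{upper}\\
 \partial_t(b-u)_++\diver\big((b^\alpha-u^\alpha)_+E\big)&\le\one_{u\le b}\,\mathcal R[b].\label{lower}
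\end{align}
\end{lemma}

\begin{proof}
Let $j_h$ be a mollifier supported in $(0,h)$. We test \eqref{entropy} with $\varphi(t,x)j_h(k-b(t,x))$, where $\varphi\ge0$, and integrate in $k$. In the terms that contain $j_h'$ we integrate by parts in $k$. As $h\to0$ we obtain
\[
 \iint(u-b)_+\varphi_t+(u^\alpha-b^\alpha)_+E\cdot\nabla\varphi\ge\iint\varphi\,\one_{u>b}\,(b_t+E\cdot\nabla b^\alpha+b^\alpha u),
\]
which is \eqref{upper}. Adding the identity $\partial_t(b-u)+\diver((b^\alpha-u^\alpha)E)=\mathcal R[b]+b^\alpha(u-b)$ gives \eqref{lower}.
\end{proof}

If $u\le S(t)$, we may replace $b$ by $\min\{b,S\}$ in \eqref{upper}, so only the region $\{b<S\}$ matters there. The choice $b=k/T$ gives the entropy condition in the variables \eqref{resc}:
\begin{equation}\label{entw}
 \partial_\tau(w-k)_++\diver\Big((w^\alpha-k^\alpha)_+E-\frac yd(w-k)_+\Big)\le(k-k^\alpha w)\one_{w>k}.
\end{equation}
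Here, and whenever we work with $w$, the field is $E=E[\av w]$.

\subsection{Concentration and initial trace}

\begin{proposition}\label{prop:conc}
Let $u$ be a process solution of mass $1$. Then $w\le1$, that is, $u\le1/T$, and
\begin{equation}\label{conc}
 \int(w-k)_+\le(1-k^\alpha)^{1/\alpha}=\int(F-k)_+\qquad\text{for }0\le k\le1 .
\end{equation}
If $\zeta$ is Lipschitz and constant outside $B_R$, then
\begin{equation}\label{equi}
 \Big|\int\zeta\,u(t)-\int\zeta\,u(s)\Big|\le C\|\nabla\zeta\|_\infty R^{1-d\nu}\,|T(t)^\nu-T(s)^\nu| .
\end{equation}
In particular, as $t\to0$, $\av{u(t)}$ converges narrowly to a probability measure, the initial trace of $u$.
\end{proposition}

\begin{proof}
For $c>0$, the function $b=(c+\alpha t)^{-1/\alpha}$ satisfies $\mathcal R[b]=0$. By \eqref{upper}, $b^{-1}\int(u-b)_+$ is non-increasing. Hence
\[
 \int(u-b)_+\le\frac{b(t)}{b(0)}=\big(1-(Tb)^\alpha\big)^{1/\alpha}.
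\]
As $c$ varies, $k=Tb$ covers $(0,1)$. This gives the inequality in \eqref{conc}, and $w\le1$ follows as $k\to1$. The equality in \eqref{conc} comes from \eqref{F}. Estimate \eqref{equi} follows from \eqref{weak}, \eqref{flux} and $(T^\nu)'=\nu T^{\nu-\alpha}$. Applied to cut-off functions, it also gives tightness as $t\to0$.
\end{proof}

We denote by $w^*$ the radially non-increasing function on $\Rd$ that is equimeasurable with $w$. Integrating \eqref{conc} in $k$, and using it with $k=F(r)$, we find
\begin{equation}\label{conc2}
 \int w^2\le\int F^2,\qquad\int_{B_r}w\le\int_{B_r}w^*\le k|B_r|+\int(w-k)_+\le\int_{B_r}F .
\end{equation}
By Jensen's inequality, \eqref{conc} and \eqref{conc2} also hold for $\av w$.

\subsection{Tails}

We will consider data such that
\begin{equation}\label{tail}
 0\le u_0(x)\le C(1+|x|)^{-\frac d{1-\alpha}} .
\end{equation}

\begin{proposition}\label{prop:tail}
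Let $u$ have mass $1$, and assume that either
\begin{enumerate}[(a)]
\item $u$ is a process solution with initial trace $\delta_0$, or
\item $u\in C([0,\infty);L^1)$ is an entropy solution whose datum satisfies \eqref{tail}.
\end{enumerate}
Then $u\le(a(t)/\rho)^q$ with $a(t)=(a_0^{1/d}+Lt^{1/d})^d$, for some $L=L(d,\alpha)$ and some $a_0\ge0$. In case (a) we can take $a_0=0$. Consequently $w\le C_0F$, for all $t>0$ in case (a) and for $t\ge1$ in case (b).
\end{proposition}

\begin{proof}
Let $b=(a/\rho)^q$. In case (a) we take any $a_0>0$ and set $S=1/T$. In case (b) we take $a_0$ so large that $u_0\le b(0)$, and set $S=\|u_0\|_\infty$. In both cases $u\le S$, since $\int(u-k)_+$ is non-increasing. Let $g=\av{(u-b)_+}$ and $Z(t)=\int g$. We will show that $Z=0$.

\smallskip\noindent\textbf{Step 1. The field of the part below the barrier.}
Fix $x$. Outside $B_{r/2}$ we have $\min\{u,b\}\le T^{-\alpha}b^{1-\alpha}\le Ca/(tr^d)$. We treat the mass in $B_{r/2}$ directly and the rest by \eqref{Ep}, and obtain
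\[
 |E|\le|E[g]|+C_1\big(1+(a/t)^{1-1/d}\big)r^{1-d},
\]
with $C_1=C_1(d,\alpha)$. On the other hand,
\[
 b_t=\frac{a'}{\alpha d\omega_d}\,r^{1-d}|\nabla b^\alpha|,\qquad a'=L(a/t)^{1-1/d},\qquad a/t\ge L^d .
\]
We choose $L=\max\{1,\alpha d\omega_d(1+2C_1)\}$. Then \eqref{upper} gives
\begin{equation}\label{Z}
 Z'\le\int_{\{b<S\}}|\nabla b^\alpha|\,\big(|E[g]|-r^{1-d}\big)_+ .
\end{equation}

\noindent\textbf{Step 2. Small times.}
Write $\{b<S\}=\{r>r_0(t)\}$. In case (a) we have $\omega_dr_0^d=aT^{1-\alpha}$, and \eqref{equi} with $s\to0$ yields
\[
 Z(t)\le\int_{r>r_0}u\le C(T/r_0^d)^\nu\le C(t/a_0)^\nu .
\]
So in both cases $Z(0^+)=0$, and $S^\alpha Z^\sigma$ is integrable near $t=0$ for every $\sigma>0$.

\smallskip\noindent\textbf{Step 3. The right-hand side of \eqref{Z} is superlinear.}
If $d=1$ it vanishes, because $|E[g]|\le1/2$. Let $d\ge2$ and $d'=d/(d-1)$. The weak type estimate $|\{|E[g]|>\lambda\}|\le C(Z/\lambda)^{d'}$, see \cite[Chapter V]{St}, gives $\int(|E[g]|-R^{1-d})_+\le CRZ^{d'}$ for all $R>0$. On the annulus $2^jr_0<r<2^{j+1}r_0$ we have $|\nabla b^\alpha|\le CS^\alpha2^{-jd\theta}/(2^jr_0)$. Summing over $j\ge0$, we get $Z'\le CS^\alpha Z^{d'-1}Z$. By Step 2 and Gronwall's lemma, $Z=0$.

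In case (a) we now let $a_0\to0$. The last assertion follows from $w\le\min\{1,(a/(\alpha t))^q\rho^{-q}\}$.
\end{proof}

\subsection{Weak compactness}

\begin{lemma}\label{lem:compact}
Let $u_n$ be entropy solutions of mass $1$ whose initial traces converge narrowly to $\mu$. Then there are a subsequence and a process solution $u$, of mass $1$ and initial trace $\mu$, such that $u_n(t)\rightharpoonup\av{u(t)}$ weakly in $L^1$ and in $L^2$ for every $t>0$.
\end{lemma}

\begin{proof}
We have $u_n\le1/T$. By \eqref{equi}, on bounded time intervals the $u_n$ are uniformly tight and weakly equicontinuous up to $t=0$. Hence a subsequence converges weakly for every $t$, and the limit has mass $1$ and trace $\mu$. Since $K\in L^1+L^\infty$, the fields converge pointwise, and they are locally bounded by \eqref{Ep}.

A further subsequence generates a Young measure. Let $u(t,x,\cdot)$ be its quantile function, so that $h(u_n)\rightharpoonup\av{h(u)}$ for every continuous $h$. We can then pass to the limit in \eqref{weak}. We can also do so in the average of \eqref{entropy} over $k\in(k_0,k_0+\delta)$, whose nonlinearities are continuous. Finally we let $\delta\to0$.
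\end{proof}

\section{Existence by vanishing viscosity}\label{sec:exist}

\begin{theorem}\label{thm:exist}
For every $0\le u_0\in L^1(\Rd)$ there is an entropy solution $u\in C([0,\infty);L^1(\Rd))$ of \eqref{P} with $u(0)=u_0$. If $u_0$ is even in $x_1$, then $u$ can be taken even in $x_1$.
\end{theorem}

\begin{proof}
\textbf{Step 1. A process solution.}
We use the regularisation $u_t+\diver((\ee+u_+)^\alpha E[u])=\ee\Delta u$ of \cite[Section 6]{CGV}. With $\gamma_\ee(s)=(\ee+s_+)^\alpha-\ee^\alpha$ it reads
\[
 u_t+\diver(\gamma_\ee(u)E[u])+\ee^\alpha u=\ee\Delta u .
\]
We take data $0\le u_{0,\ee}\in C_c^\infty$ of mass $1$ that converge to $u_0$ in $L^1$, and are even in $x_1$ if $u_0$ is. Since $\gamma_\ee$ is Lipschitz, Duhamel's formula and \eqref{Ep} give a unique local solution $u_\ee$ in $L^1\cap L^\infty$, which inherits the symmetry. It is nonnegative and classical, its mass is $e^{-\ee^\alpha t}$, and it is global by the maximum principle. It satisfies
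\[
 \partial_t(u_\ee-k)_++\diver\big((\gamma_\ee(u_\ee)-\gamma_\ee(k))_+E[u_\ee]\big)+k^\alpha u_\ee\one_{u_\ee>k}\le\ee\Delta(u_\ee-k)_+ .
\]
We have $0\le\gamma_\ee(s)\le s^\alpha$. So the proof of Proposition~\ref{prop:conc} gives $u_\ee\le1/T$, and it gives \eqref{equi} for smooth $\zeta$ up to an error that vanishes with $\ee$. The proof of Lemma~\ref{lem:compact} then provides a process solution $u$ of mass $1$ and trace $u_0$. Moreover,
\begin{equation}\label{init}
 \int(u(t)-k)_+\le\int(u_0-k)_+\qquad\text{for all }k\ge0 .
\end{equation}

\noindent\textbf{Step 2. The datum is attained strongly.}
By \eqref{init} the functions $\av{u(t)}$ are equi-integrable, so they converge to $u_0$ weakly in $L^1$ as $t\to0$. Let $\eta(s)=s-\log(1+s)$. Then \eqref{init} gives $\int\eta(u(t))\le\int\eta(u_0)$. Since $\eta'$ is bounded,
\[
 0\le\int\eta(u(t))-\eta(u_0)-\eta'(u_0)(u(t)-u_0)\longrightarrow0 .
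\]
By strict convexity, $u(t)\to u_0$ a.e.\ along subsequences. The masses are equal, so $u(t)\to u_0$ in $L^1(\Rd\times(0,1))$.

\smallskip\noindent\textbf{Step 3. There are no oscillations.}
Letting the level increase to $k$, we see that \eqref{entropy} also holds with $\one_{u\ge k}$. Adding the two versions and subtracting \eqref{weak}, we get for $k\ge0$
\[
 \partial_t|u-k|+\diver(|u^\alpha-k^\alpha|E)+k^\alpha u\sgn(u-k)\le0 .
\]
We double the variables, with $a=u(t,x,z)$ and $b=u(s,y,z')$. The sum of the two source terms is
\[
 (b^\alpha a-a^\alpha b)\sgn(a-b)=a^\alpha b^\alpha|a^{1-\alpha}-b^{1-\alpha}|\ge0,
\]
and we drop it. Let $\Theta(t,x,y)$ and $\Xi(t,x,y)$ be the averages in $(z,z')$ of $|a-b|$ and $|a^\alpha-b^\alpha|$ at $s=t$. Let $J_\delta=\delta^{-d}J(\cdot/\delta)$ be a mollifier and $\varphi(t,x)\ge0$ a test function. After collapsing the two time variables we have
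\begin{equation}\label{double}
 \iiint J_\delta(x-y)\big(\Theta\varphi_t+\Xi\,E(t,x)\cdot\nabla\varphi\big)+\varphi\,\Xi\,\big(E(t,x)-E(t,y)\big)\cdot\nabla J_\delta(x-y)\ge0 .
\end{equation}
Put $y=x-\delta h$. As $\delta\to0$ we have $\delta^{-1}(E(x)-E(x-\delta h))\to\nabla E(x)h$ and $\Xi(t,x,x-\delta h)\to\Xi(t,x,x)$ in $L^2_{loc}$. Also,
\[
 \int(\nabla E\,h)\cdot\nabla J(h)\diff h=-\diver E=-\av u\le0 .
\]
Therefore, on the diagonal $y=x$, we have $\Theta_t+\diver(\Xi E)\le0$. There $\Xi\le2\av{u^\alpha}$, so \eqref{flux} shows that $\int\Theta(t,x,x)\diff x$ is non-increasing. By Step 2 it vanishes. Thus $u$ does not depend on $z$.

\smallskip\noindent\textbf{Step 4. Continuity in time.}
For a cut-off function $\zeta(x)$, let $\Lambda_\delta(t)=\iint\zeta(x)J_\delta(x-y)\Theta\diff x\diff y$. By \eqref{double} and Step 3, $\Lambda_\delta'\le e_\delta$, where both $\Lambda_\delta$ and $e_\delta$ tend to $0$ in $L^1_{loc}(0,\infty)$. Hence $\Lambda_\delta\to0$ in $L^\infty_{loc}(0,\infty)$. So $u$ is a locally uniform limit of the maps $t\mapsto J_\delta*u(t)$, which are continuous with values in $L^1_{loc}$. Conservation of mass and Step 2 complete the proof.
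\end{proof}

\section{A rearrangement inequality for the virial}\label{sec:rearr}

The second moment of a solution is driven by the quantity
\[
 \mathcal V(w)=d\int w^\alpha\,x\cdot E[w]\diff x .
\]

\begin{theorem}\label{thm:rearr}
Let $d\ge3$ and $1/2\le\alpha<1$. If $w:\Rd\to[0,1]$ is measurable and has compact support, then
\begin{equation}\label{rearr}
 \mathcal V(w)\le\mathcal V(w^*)+\frac45\int|x|^2(w-w^*)\diff x .
\end{equation}
\end{theorem}

What matters for us is that the constant is smaller than $1$. The identity $2x\cdot(x-y)=|x-y|^2+|x|^2-|y|^2$ splits the kernel of $\mathcal V$ into a symmetric part, to which Riesz's inequality applies, and an antisymmetric part. To treat the latter we define, for bounded Borel sets,
\[
 \mathcal A(B,A)=\frac1{\omega_d}\int_B\int_A\frac{|x|^2-|y|^2}{|x-y|^d}\diff y\diff x,\qquad\mathcal D(A)=\int_A|x|^2-\int_{A^*}|x|^2\ge0,
\]
where $A^*$ is the centred ball with the volume of $A$. The kernel of $\mathcal A$ is a multiple of the Poisson kernel of a ball. This allows us to write $\mathcal A$ as an average of one-dimensional quantities.

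\begin{lemma}\label{lem:sets}
Let $d\ge3$, $\lambda>0$ and $\mu(\lambda)=\big(\frac32\lambda^{-2/3}-\frac52\big)_+$. If $A\subset B$ are bounded Borel sets, then
\[
 \mathcal A(B,A)\le\mathcal A(B^*,A^*)+\mu(\lambda)\mathcal D(A)+\lambda\mathcal D(B).
\]
\end{lemma}

\begin{proof}
Let $\beta=2/d\le2/3$, so that $\rho^\beta=\omega_d^\beta|x|^2$, and write $\mu=\mu(\lambda)$.

\smallskip\noindent\textbf{Step 1. Random rays.}
Start a Brownian motion at the origin. Let $X_\rho$ be its first exit point from the centred ball of volume $\rho$. The process $X_\rho$ is left-continuous in $\rho$, and each $X_\rho$ is uniformly distributed on its sphere. Let $\sigma<\rho=\omega_dr^d$. By the strong Markov property, the law of $X_\rho$ given $X_\sigma=y$ is the harmonic measure
\[
 \frac{r^2-|y|^2}{d\omega_d\,r\,|x-y|^d}\diff\mathcal H^{d-1}(x)\qquad\text{on }\partial B_r .
\]
Using polar coordinates and $d\,r\diff r=r^2\diff\rho/\rho$, we deduce that for every Borel function $h\ge0$
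\begin{equation}\label{poisson}
 \frac{\omega_d^\beta}{\omega_d}\iint_{|y|<|x|}\frac{|x|^2-|y|^2}{|x-y|^d}\,h(x,y)\diff y\diff x=\mathbb E\iint_{\sigma<\rho}\rho^{\beta-1}h(X_\rho,X_\sigma)\diff\sigma\diff\rho .
\end{equation}
Consider the random bounded sets $\tilde A=\{\rho:X_\rho\in A\}$, $\tilde B=\{\rho:X_\rho\in B\}$ and $\tilde C=\tilde B\setminus\tilde A$. Let $a=|\tilde A|$ and $b=|\tilde B|$. Then
\[
 \mathbb E\,a=|A|,\qquad\mathbb E\int_{\tilde A}\rho^\beta\diff\rho=\omega_d^\beta\int_A|x|^2,
\]
and the same holds for $B$. By \eqref{poisson} and antisymmetry, $\omega_d^\beta\mathcal A(B,A)=\mathbb E\,I$, where
\[
 I=\iint_{\sigma<\rho}\rho^{\beta-1}\big(\one_{\tilde C}(\rho)\one_{\tilde A}(\sigma)-\one_{\tilde A}(\rho)\one_{\tilde C}(\sigma)\big)\diff\sigma\diff\rho .
\]

\noindent\textbf{Step 2. Rearrangement on each ray.}
Let $a_\rho=|\tilde A\cap(0,\rho)|$ and $c_\rho=|\tilde C\cap(0,\rho)|$, so that $a_\rho+c_\rho\le\rho$. The function $s\mapsto s(s+c)^{\beta-1}$ is increasing. Dropping the negative term in $I$, we get
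\[
 I\le\int_{\tilde C}a_\rho(a_\rho+c_\rho)^{\beta-1}\diff\rho\le\int_{\tilde C}a(a+c_\rho)^{\beta-1}\diff\rho=\frac{a(b^\beta-a^\beta)}\beta .
\]
Since also $\int_{\tilde A}\rho^\beta\ge\int_0^a\rho^\beta$, and likewise for $\tilde B$, we obtain
\begin{equation}\label{Phi}
 \omega_d^\beta\Big(\mathcal A(B,A)-\mu\int_A|x|^2-\lambda\int_B|x|^2\Big)\le\mathbb E\,\Phi(a,b),
\end{equation}
where
\[
 \Phi(a,b)=\frac{a(b^\beta-a^\beta)}\beta-\frac{\mu a^{1+\beta}+\lambda b^{1+\beta}}{1+\beta}.
\]
For the pair $A^*\subset B^*$, the left-hand side of \eqref{Phi} equals $\Phi(|A|,|B|)=\Phi(\mathbb Ea,\mathbb Eb)$. By Jensen's inequality, it remains to prove that $\Phi$ is concave.

\smallskip\noindent\textbf{Step 3. Concavity.}
We have $-\Phi_{aa}=(1+\beta+\beta\mu)a^{\beta-1}$ and $\Phi_{ab}=b^{\beta-1}$. By the arithmetic--geometric mean inequality,
\[
 -\Phi_{bb}=b^{\beta-1}\Big((1-\beta)\frac ab+\beta\lambda\Big)\ge b^{\beta-1}\Big(\frac ab\Big)^{1-\beta}\lambda^\beta .
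\]
So $\Phi$ is concave as soon as $(1+\beta+\beta\mu)\lambda^\beta\ge1$, that is, $1+\mu\ge(\lambda^{-\beta}-1)/\beta$. The right-hand side is non-decreasing in $\beta$, and the inequality holds at $\beta=2/3$ by the definition of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rearr}]
Let $A_\xi=\{w>\xi\}$. Then $w=\int_0^1\one_{A_\xi}\diff\xi$ and $w^\alpha=\int_0^1\alpha\zeta^{\alpha-1}\one_{A_\zeta}\diff\zeta$. Since $\mathcal A$ is antisymmetric,
\[
 \mathcal V(w)=\frac1{2\omega_d}\iint\frac{w^\alpha(x)w(y)}{|x-y|^{d-2}}\diff x\diff y+\frac\alpha2\iint_{0<\zeta<\xi<1}(\zeta^{\alpha-1}-\xi^{\alpha-1})\,\mathcal A(A_\zeta,A_\xi)\diff\zeta\diff\xi .
\]
By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, the first term does not decrease when $w$ is replaced by $w^*$. In the second term the weight lies between $0$ and $\zeta^{\alpha-1}$, and $A_\xi\subset A_\zeta$. We apply Lemma~\ref{lem:sets} with $\lambda=\frac85(\zeta/\xi)^{1-\alpha}$ and obtain
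\[
 \mathcal V(w)-\mathcal V(w^*)\le\frac\alpha2\iint_{0<\zeta<\xi<1}\zeta^{\alpha-1}\big(\mu(\lambda)\mathcal D(A_\xi)+\lambda\mathcal D(A_\zeta)\big)\diff\zeta\diff\xi .
\]
The coefficient of $\mathcal D(A_\zeta)$ is $\frac45\int_\zeta^1\alpha\xi^{\alpha-1}\diff\xi=\frac45(1-\zeta^\alpha)$. To bound that of $\mathcal D(A_\xi)$, put $s=(\zeta/\xi)^\alpha$. Since $\alpha\ge1/2$, we have $\lambda\ge\frac85s$. As $\mu$ is non-increasing, this coefficient is at most
\[
 \frac{\xi^\alpha}2\int_0^1\mu\big(\tfrac85s\big)\diff s\le\frac5{16}\,\xi^\alpha\int_0^\infty\mu=\frac{15}{16}\sqrt{\frac35}\;\xi^\alpha\le\frac45\,\xi^\alpha .
\]
Hence $\mathcal V(w)-\mathcal V(w^*)\le\frac45\int_0^1\mathcal D(A_\xi)\diff\xi$, which is \eqref{rearr}.
\end{proof}

\begin{remark}\label{rem:process}
If $\alpha>1/2$, then \eqref{rearr} extends to functions $0\le w(x,z)\le\min\{1,C_0F\}$, with $E=E[\av w]$ in $\mathcal V$. Suppose first that $w$ is supported in a cube. Divide it into cubes $Q$ of side tending to $0$, and on each of them take a function $w_j(x)$ that is equimeasurable with $w|_{Q\times(0,1)}$. Then $w_j^*=w^*$, $w_j\rightharpoonup\av w$ and $w_j^\alpha\rightharpoonup\av{w^\alpha}$, while the fields converge pointwise and boundedly. So \eqref{rearr} passes to the limit. In general we truncate $w$ to large cubes and use dominated convergence. Indeed, by Lemma~\ref{lem:field}(ii) all the integrands are bounded by $C(1+r)^2F$, which is integrable because $d\theta>2$.
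\end{remark}

\section{Lyapunov functionals}\label{sec:lyap}

\begin{theorem}\label{thm:decay}
There is $\kappa_0=\kappa_0(d,\alpha)>0$ with the following property. If a process solution of mass $1$ satisfies $w\le C_0F$ for $\tau>\tau_0$, then
\[
 \|w(\tau)-F\|_1\le Ce^{-\kappa_0(\tau-\tau_0)}\qquad\text{for }\tau>\tau_0,
\]
where $C=C(d,\alpha,C_0)$. For $d\le2$ we can take $\kappa_0=\alpha/2$.
\end{theorem}

The proof takes up this section. In each of three cases we find a functional $H\ge0$, bounded in terms of $C_0$, such that $H'\le-cH$ in the sense of distributions, with $c=c(d,\alpha)>0$. By Lemma~\ref{lem:field}(ii),
\[
 w^\alpha|E|+\rho\,w|E|\le C(1+r)F,\qquad\rho\,w^{2-\alpha}\le CF,
\]
and $r^pF$ is integrable for $0\le p<d\theta$. These bounds justify the unbounded test functions that we use.

\subsection{Dimensions one and two}

For $0<k<1$ let $m(k)=(1-k^\alpha)^{1/\theta}$ and $\varrho(k)=k^{\alpha-1}m(k)$. By \eqref{F}, these are the mass and the volume of $\{F>k\}$. We define
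\[
 H=\int\!\!\int_F^wk^{1-\alpha}(\rho-\varrho(k))\diff k\diff y .
\]
The inner integral is nonnegative, because $\rho-\varrho(k)$ has the sign of $k-F$. Since mass is conserved, $H$ differs by a constant from $\int\rho\,\eta_1(w)+\int\eta_2(w)$, where $\eta_1'=k^{1-\alpha}$, $\eta_2'=1-m$ and $\eta_i(0)=0$. Both functions are convex, and $\eta_i'(0)=0$. Let
\[
 g(k)=\alpha k^{1-\alpha}+2(1-\alpha)k .
\]

We integrate \eqref{entw} against $\eta_1''(k)\diff k=(1-\alpha)k^{-\alpha}\diff k$, and get
\[
 \partial_\tau\eta_1(w)+\diver\Big(\alpha wE-\frac yd\eta_1(w)\Big)\le(1-\alpha)\big(\eta_1(w)-w^2\big).
\]
Testing with $\rho$ gives
\[
 \frac{\diff}{\diff\tau}\int\rho\,\eta_1(w)\le\alpha\int w\,E\cdot\nabla\rho-\int\rho\int_0^wg(k)\diff k .
\]
If $d=2$, symmetrising the double integral gives $\int wE\cdot\nabla\rho=\frac12$. If $d=1$, then $\av w=E_y$ and $E(\pm\infty)=\pm\frac12$, so this integral equals $\frac12-2E(0)^2\le\frac12$.

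In the same way, $\frac{\diff}{\diff\tau}\int\eta_2(w)\le\int\Sigma(w)$, where $\Sigma(w)=\int_0^w(k-k^\alpha w)\eta_2''(k)\diff k$. We compute
\begin{align*}
 \Sigma'(k)&=k(1-k^\alpha)\eta_2''(k)-\int_0^ks^\alpha\eta_2''(s)\diff s\\
 &=(1-\alpha)k^\alpha m+\big(k^\alpha m-\alpha+\alpha(1-k^\alpha)m\big)=\varrho(k)g(k)-\alpha .
\end{align*}
Adding the two inequalities, we find
\[
 H'\le-\frac\alpha2-\int\!\!\int_0^wg(k)(\rho-\varrho(k))\diff k\diff y .
\]
The right-hand side vanishes at $w=F$. Indeed, with $s=k^\alpha$,
\[
 -\int\!\!\int_0^Fg(\rho-\varrho)\diff k\diff y=\frac12\int_0^1g\varrho^2\diff k=\frac12\int_0^1(1-s)^{2/\theta}\Big(1+\frac{2s}\theta\Big)\diff s=\frac\alpha2 .
\]
Therefore
\[
 H'\le-\int\!\!\int_F^wg(k)(\rho-\varrho(k))\diff k\diff y\le-\alpha H .
\]

Let $D(k)$ be the measure of the symmetric difference of $\{w>k\}$ and $\{F>k\}$. The integral of $|\rho-\varrho(k)|$ over a set of measure $D$ is at least $D^2/4$. By the Cauchy--Schwarz inequality,
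\[
 \|w-F\|_1^2=\Big(\int_0^1D\diff k\Big)^2\le\frac1\alpha\int_0^1k^{1-\alpha}D^2\diff k\le\frac4\alpha H .
\]
This proves Theorem~\ref{thm:decay} for $d\le2$.

\subsection{Higher dimensions}

Let $d\ge3$. By \eqref{conc2}, $n(r)=\int_{B_r}(F-w)$ is nonnegative. We take an increasing function $\phi(r)$ with $\phi(0)=0$, to be chosen, and set
\begin{equation}\label{H}
 H=\int\phi\,(w-F)=\int_0^\infty\phi'n\diff r\ge0,\qquad\text{so that}\quad H'=\int\phi'\Big(w^\alpha E_r-\frac rd\,w\Big).
\end{equation}

\paragraph{The case $0<\alpha\le1/2$.}
Here $1<q\le2$, so we can fix $s$ such that
\[
 q\le s\le2,\qquad\frac d{d-1}<s<\frac{dq}{d-1}.
\]
Then $p=dq-(d-1)s$ lies in $(0,d\theta)$, and $G\in L^s$.

We use the following theorem of Talenti \cite{Ta}. Let $f\ge0$ be bounded on $B_R$, and let $v,\tilde v\in H_0^1(B_R)$ solve $-\Delta v=f$ and $-\Delta\tilde v=f^*$. Then $\int|\nabla v|^s\le\int|\nabla\tilde v|^s$ for $0<s\le2$. For $f=\av w\one_{B_R}$, \eqref{conc2} gives $|\nabla\tilde v|\le|G|$. The function $\N(\av w)-v$ is harmonic in $B_R$, and its boundary values tend to $0$ as $R\to\infty$. So $-\nabla v\to E$ pointwise, and Fatou's lemma gives
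\begin{equation}\label{talenti}
 \int|E|^s\le\int|G|^s .
\end{equation}

We choose $\phi'=|G|^{s-1}F^{-\alpha}$, and let $\chi=\frac rd\phi'=|G|^s/F$. Both $\phi$ and $\chi$ grow like $r^p$. The weights $\frac1s$, $\alpha$ and $1-\alpha-\frac1s$ are nonnegative, so the arithmetic--geometric mean inequality gives
\[
 \phi'w^\alpha|E|=|G|^s\,\frac{|E|}{|G|}\Big(\frac wF\Big)^\alpha\le\frac1s|E|^s+\alpha\chi w+\Big(1-\alpha-\frac1s\Big)|G|^s .
\]
With \eqref{H} and \eqref{talenti}, this yields
\[
 H'\le-(1-\alpha)\int\chi\,(w-F)=-(1-\alpha)\int_0^\infty\chi'n\diff r .
\]
By \eqref{F}, $r\chi'/\chi=s-d(s-q)(1-F^\alpha)\ge p$. Hence $\chi'\ge\frac pd\phi'$, and $H'\le-(1-\alpha)\frac pd\,H$.

\paragraph{The case $1/2<\alpha<1$.}
We choose $\phi=r^2$, so that $\frac d2H'=\mathcal V(w)-\int r^2w$. By \eqref{conc2} and \eqref{F} we have $d\,y\cdot E[w^*]\le r^2F^{1-\alpha}$. Hence
\[
 \mathcal V(w^*)\le\int r^2(w^*)^\alpha F^{1-\alpha}\le\int r^2F+\alpha\int r^2(w^*-F).
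\]
Theorem~\ref{thm:rearr} and Remark~\ref{rem:process} now give
\[
 \frac d2H'\le-\frac15\int r^2(w-w^*)-(1-\alpha)\int r^2(w^*-F).
\]
Both integrals are nonnegative by \eqref{conc2}, and their sum is $H$. Thus $H'\le-\frac2d\min\{\frac15,1-\alpha\}H$.

\paragraph{From the moment to the $L^1$ norm.}
In both cases $\phi'\ge c\min\{r,1/r\}$. We also have $|F'(r)|\le C/r$ and $n\le\rho$. By \eqref{conc2}, for $0<\delta\le1$,
\[
 \|w-F\|_2^2\le2\int F(F-w)=2\int_0^\infty|F'|\,n\diff r\le C\delta^d+C\delta^{-2}H .
\]
Moreover, $\|w-F\|_1\le CR^{d/2}\|w-F\|_2+CR^{-d\theta}$ for $R\ge1$. We take $\delta$ and $1/R$ to be suitable small powers of $e^{-(\tau-\tau_0)}$. This completes the proof of Theorem~\ref{thm:decay}.\qed

\section{Asymptotic behaviour}\label{sec:asymp}

\subsection{Uniqueness of the fundamental solution}

\begin{theorem}\label{thm:dirac}
Let $d\ge1$ and $0<\alpha<1$. The only process solution of \eqref{P} with initial trace $M\delta_0$ is $U_M$. In particular, it is the only entropy solution with this trace.
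\end{theorem}

\begin{proof}
The function $U$ is continuous for $t>0$, smooth for $x\ne0$, and its field vanishes at $x=0$. So it satisfies \eqref{entropy} with equality. Conversely, let $u$ have trace $\delta_0$. By Proposition~\ref{prop:tail}, $w\le C_0F$ for all $\tau\in\mathbb R$. We let $\tau_0\to-\infty$ in Theorem~\ref{thm:decay}, and get $w=F$.
\end{proof}

\subsection{General solutions of finite mass}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0<\alpha<1$, and let $u$ be any entropy solution of \eqref{P}, of mass $M>0$. Then, for every $1\le p<\infty$,
\[
 \lim_{t\to\infty}t^{\frac{p-1}{\alpha p}}\,\|u(t)-U_M(t)\|_{L^p(\Rd)}=0 .
\]
\end{theorem}

\begin{proof}
The functions $u_\lambda(t,x)=\lambda u(\lambda^\alpha t,\lambda^{1/d}x)$ are entropy solutions of mass $1$. Their initial traces converge narrowly to $\delta_0$ as $\lambda\to\infty$. By Lemma~\ref{lem:compact} and Theorem~\ref{thm:dirac}, $u_\lambda(t)\rightharpoonup U(t)$ in $L^2$ for every $t>0$. At $t=1/\alpha$ this says that $w(\log\lambda)\rightharpoonup F$. Since $\|w\|_2\le\|F\|_2$, the convergence is strong in $L^2$. It holds in $L^1$ because the masses are equal, and in every $L^p$ with $p<\infty$ because $w\le1$. We conclude by undoing \eqref{resc}.
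\end{proof}

\begin{remark}
The entropy condition is needed in both theorems. The function $T^{-1}\one_{\{\rho<MT\}}$ is a weak solution with trace $M\delta_0$. It is a limit of the square solutions of \cite[Section 5.2]{CGV}.
\end{remark}

\subsection{Rates and convergence in relative error}

\begin{theorem}\label{thm:rel}
Let $d\ge1$ and $0<\alpha<1$. There is $\kappa=\kappa(d,\alpha)>0$ with the following property. Let $u\in C([0,\infty);L^1)$ be an entropy solution of mass $M>0$ whose datum satisfies \eqref{tail}. Then, with $C$ depending on $u$,
\begin{equation}\label{rate}
 \|u(t)-U_M(t)\|_1+\Big\|\Big(\frac{u(t)}{U_M(t)}-1\Big)_+\Big\|_\infty\le Ct^{-\kappa}\qquad\text{for }t\ge1 .
\end{equation}
If $d\le2$, the first term is $O(t^{-1/2})$. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item $1/u(t_0)\in L^\infty_{loc}(\Rd)$ for some $t_0\ge0$;
\item $\|u(t)/U_M(t)-1\|_\infty\le Ct^{-\kappa}$ for $t\ge1$;
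\item $\|u(t)/U_M(t)-1\|_\infty\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $L^1$ estimates follow from Proposition~\ref{prop:tail} and Theorem~\ref{thm:decay}, since $e^{\alpha\tau}=\alpha t$. Clearly (ii) implies (iii), and (iii) implies (i). It remains to prove the pointwise bounds. Let $e=E_r/|G|$. Lemma~\ref{lem:field}(ii), applied to $w-F$, gives for $t\ge1$
\begin{equation}\label{e}
 |e-1|\le C(1+r^{-1})\exp(-\kappa_0\tau/d).
\end{equation}

\noindent\textbf{Step 1. Multiples of the profile as barriers.}
In the variables \eqref{resc} the operator $\mathcal R$ becomes, up to a positive factor, $\mathcal R[b]=b_\tau+E\cdot\nabla b^\alpha+b^{1+\alpha}-\frac1d\diver(yb)$. For $\lambda=\lambda(\tau)>0$, \eqref{F} gives
\begin{equation}\label{RF}
 \frac{\mathcal R[\lambda F]}{\lambda F}=\frac{\lambda'}\lambda+\theta(1-F^\alpha)(1-e\lambda^{\alpha-1})+F^\alpha(\lambda^\alpha-1).
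\end{equation}
Fix $\kappa_1\in(0,\alpha/2]$ such that $\kappa_1(1+\frac1{d\theta})\le\kappa_0/d$. Let $\lambda$ solve
\[
 \frac{\lambda'}\lambda=\kappa_1\frac{1-\lambda}{\max\{1,\lambda\}}\quad\text{for }\tau\ge\tau_1,\qquad\lambda(\tau_1)\in(0,\tfrac12]\cup[2,\infty).
\]
Then $|\lambda-1|=O(\exp(-\kappa_1\tau))$, and $|\lambda-1|\ge\delta:=\frac12\exp(-\kappa_1(\tau-\tau_1))$.

Consider the region $\Omega=\{\tau\ge\tau_1,\ F<\min\{\lambda,1/\lambda\}\}$. There we have $r^{d\theta}\ge c\delta$. By \eqref{e} and the choice of $\kappa_1$, we can fix $\tau_1$ so large that
\[
 |e-1|\le\tfrac12|\lambda^{1-\alpha}-1|\qquad\text{in }\Omega,
\]
and $\tau_1$ does not depend on the value $\lambda(\tau_1)$. Then $\theta(1-e\lambda^{\alpha-1})$ and $\lambda^\alpha-1$ both have the sign of $\lambda-1$, and both have modulus at least $\frac\alpha2|\lambda-1|/\max\{1,\lambda\}$. By \eqref{RF},
\[
 (\lambda-1)\,\mathcal R[\lambda F]\ge0\qquad\text{in }\Omega .
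\]

\noindent\textbf{Step 2. Upper bound.}
Take $\lambda(\tau_1)=\max\{2,C_0\}$. Since $w\le1$, the set $\{w>\lambda F\}$ is contained in $\Omega$. By \eqref{upper}, $\int(w-\lambda F)_+$ is non-increasing, and it vanishes at $\tau_1$. This proves \eqref{rate} with $\kappa=\kappa_1/\alpha$.

\smallskip\noindent\textbf{Step 3. Creation of the tail.}
Assume (i). We may suppose that the time $t_1$ corresponding to $\tau_1$ is larger than $t_0$. In this step we use the original variables. By Proposition~\ref{prop:tail} and $u\le\|u_0\|_\infty$, we have $u\le CF$ on $[t_0,t_1]$. By Lemma~\ref{lem:field}(ii), there is $\rho_1$ such that $E\cdot\nabla\rho\ge1/2$ for $\rho\ge\rho_1$ and $t_0\le t\le t_1$. Let $k>0$ be a lower bound for $u(t_0)$ on $\{\rho\le\rho_1\}$. We use a variant of the rarefaction fan of \cite{CGV}:
\[
 b=\big(\alpha(t-t_0)+\max\{k^{-\alpha},\xi^\theta\}\big)^{-1/\alpha},\qquad\xi=\frac{2(\rho-\rho_1)_+}{\alpha(t-t_0)} .
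\]
Where $\xi^\theta<k^{-\alpha}$ we have $\mathcal R[b]=0$. Elsewhere, since $b^{\alpha-1}\ge\xi$,
\[
 \mathcal R[b]=\frac{\theta\,\xi^{\theta-1}b^{1+\alpha}}{\alpha(t-t_0)}\big(\xi-2b^{\alpha-1}E\cdot\nabla\rho\big)\le0 .
\]
As $t\downarrow t_0$, $b(t)\to k\one_{\{\rho\le\rho_1\}}$ in $L^1$. Integrating \eqref{lower}, we find $u(t_1)\ge b(t_1)$. Hence $w(\tau_1)\ge\lambda_1F$ for some $\lambda_1\in(0,\frac12]$.

\smallskip\noindent\textbf{Step 4. Lower bound.}
Take $\lambda(\tau_1)=\lambda_1$ and $b=\lambda\min\{F,\lambda\}$. Where $F<\lambda$, Step 1 gives $\mathcal R[b]\le0$. Where $F>\lambda$, we have $\mathcal R[b]/b=2\kappa_1(1-\lambda)+\lambda^{2\alpha}-1\le0$. By \eqref{lower}, $w\ge b\ge\lambda^2F$ for $\tau\ge\tau_1$. Together with Step 2, this proves (ii).
\end{proof}

\begin{remark}\label{rem:rel}
\begin{enumerate}
\item The tail condition is also necessary. If any entropy solution satisfies (iii), then $u(t_0)$ satisfies \eqref{tail} and (i) for large $t_0$. Conversely, if these two conditions hold at some time $t_0$, the theorem applies to $u(t_0+\cdot)$, and $U_M(t+t_0)/U_M(t)=1+O(1/t)$ uniformly in $x$.
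\item The theorem covers all positive continuous data that satisfy \eqref{tail}. It also covers the solutions built by characteristics in \cite[Section 4]{CGV} from bounded, compactly supported, radially non-increasing data. For $t>0$ these are continuous, positive and locally Lipschitz away from $x=0$, so they are entropy solutions and satisfy (i). We thus recover the asymptotic theorem of \cite{CGV}, with a rate.
\end{enumerate}
\end{remark}

\subsection{Example of persistent vacuum: two symmetric bumps}

On the torus, entropy solutions become uniformly positive at once \cite{CE}. In $\Rd$, a radial gap around the origin persists \cite{CGV}, but it disappears in the variables \eqref{resc}. Without radial symmetry the vacuum can remain at all scales.

\begin{proposition}\label{prop:crack}
Let $d\ge2$. Let $0\le u_0\in L^1\cap L^\infty$ have mass $M>0$, be even in $x_1$, and vanish on a strip $|x_1|<\delta_0$. Let $u\in C([0,\infty);L^1)$ be an entropy solution with this datum that is even in $x_1$. Then for all $t,k>0$ we have $u(t)\le k$ on some strip around $\{x_1=0\}$. In particular,
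\[
 \operatorname*{ess\,inf}_{|x|>R}\frac{u(t,x)}{U_M(t,x)}=0\qquad\text{for all }t,R>0,
\]
and Theorem~\ref{thm:main} fails for $p=\infty$.
\end{proposition}

\begin{proof}
We may assume that $\log\delta_0<-1$. Since $u\le\|u_0\|_\infty$, the field is log-Lipschitz uniformly in $t$. Its first component vanishes on $\{x_1=0\}$. So $|E_1|\le C_1\delta|\log\delta|$ whenever $|x_1|\le\delta\le\delta_0$.

Let $\chi$ be smooth and non-increasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\delta(t)=\delta_0^{\exp(Lt)}$ and $\varphi=\chi(|x_1|/\delta(t))$. Then
\[
 \varphi_t\le-\tfrac L2|\chi'|\,|\log\delta|,\qquad|E\cdot\nabla\varphi|\le C_1|\chi'|\,|\log\delta| .
\]
We also have $(u^\alpha-k^\alpha)_+\le\alpha k^{\alpha-1}(u-k)_+$. With $L=2C_1\alpha k^{\alpha-1}$, \eqref{entropy} shows that $\int\varphi\,(u-k)_+$ is non-increasing. It vanishes at $t=0$, so $u(t)\le k$ for $|x_1|\le\delta(t)/2$.
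\end{proof}

\section{Extensions and open problems}\label{sec:ext}

\subsection{Linear and superlinear mobility}

Definition~\ref{def} makes sense for $\alpha\ge1$. For $\alpha>1$, it is asked in \cite{CGV2} whether $u$ itself converges to the vortex in general. Our scheme gives a positive answer. The Lyapunov functionals can be replaced by an argument at the outermost point of the support, in the spirit of \cite{BLL} for $\alpha=1$.

\begin{theorem}
Let $d\ge1$ and $\alpha\ge1$. Every entropy solution of mass $M$ satisfies $\|u(t)-T^{-1}\one_{\{\rho<MT\}}\|_1\to0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Let $M=1$. By \eqref{Ep}, $\int u^\alpha|E|\le C\|u\|_1^{1+1/d}\|u\|_\infty^{\alpha-1/d}$. This replaces \eqref{flux}, with $\nu=1/d$. Conservation of mass, the bound $w\le1$, estimate \eqref{equi} and Lemma~\ref{lem:compact} then hold with the same proofs.

Let $u$ be a process solution with trace $\delta_0$. We have $|u^\alpha E|\le CT^{1/d-\alpha}u=Cd\,(T^{1/d})'u$. Hence $u(t)$ is supported in a ball of radius $CT^{1/d}$. Let $R$ be the smallest radius such that $w$ is supported in $\overline{B_R}$ for all $\tau\in\mathbb R$. If $|y|=R>|y'|$, then $y\cdot K(y-y')\ge c>0$. This is clear for $d=1$, and for $d\ge2$ it follows from $2y\cdot(y-y')\ge|y-y'|^2$. Thus, on $\partial B_R$,
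\[
 \frac Rd-E_r=E_r[\one_{B_R}-\av w]\ge\frac cR\,(|B_R|-1).
\]
Suppose that $|B_R|>1$. The fields are equicontinuous, so there are $c',\delta>0$ such that $(E_r)_+\le r/d-c'$ for $R-\delta\le r\le R$ and all $\tau$. By \eqref{eqw} and $w^\alpha\le w$, the function $Z=\int(r-R+\delta)_+w$ satisfies $Z'\le-c'Z/\delta$. It is bounded on $\mathbb R$, so it vanishes. This contradicts the choice of $R$. Therefore $|B_R|=1$ and $w=\one_{\{\rho<1\}}$.

For a general entropy solution, the rescaling argument of Theorem~\ref{thm:main} now gives $w(\tau)\rightharpoonup\one_{\{\rho<1\}}$. Since $w\le1$ and $\int w=1$, we conclude that $\|w-\one_{\{\rho<1\}}\|_1=2\int_{\rho<1}(1-w)\to0$.
\end{proof}

\subsection{Open problems}

\begin{enumerate}
\item Are entropy solutions with a given datum in $L^1\cap L^\infty$ unique when $d\ge2$?
\item What is the best exponent $\kappa$ in Theorem~\ref{thm:rel}? Translations of $U_M$ in time and in space show that $\kappa\le\min\{1,1/(\alpha d)\}$. Our proof does not reach this value.
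\item Which compactly supported data lead to condition (i) of Theorem~\ref{thm:rel}?
\end{enumerate}

\end{document}
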